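\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\GeV}{\;\text{GeV}}
\newcommand{\yrs}{\;\text{yrs}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf The Minimal Non-Supersymmetric $SO(10)$ Model: Vacuum Decay,\\[2pt]
Threshold Corrections and an Analytic Bound on the Proton Lifetime}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive an analytic upper bound on the proton lifetime in the renormalizable $SO(10)\times U(1)_{PQ}$ model with $54_H+126_H+10_H$. A numerical scan by Babu and Khan found this model viable, with lifetimes up to a few times $10^{35}$ yrs. We work with their intermediate-scale spectrum, phenomenological cuts and order of perturbation theory, and add the requirement that the vacuum outlive the Universe. It need not be the global minimum. We obtain
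$\tau(p\to e^+\pi^0)\le 3\times10^{33}\yrs\,[1+(1.5\times10^{12}\GeV/m_6)^2]^{9/44}$,
where $m_6$ is the mass of the lighter $(\overline 6,1,\frac23)$ scalar. For $m_6\gtrsim10^{12}$ GeV this is two orders of magnitude stronger than the earlier bound and lies below the Super-Kamiokande limit. At this order the model is excluded unless $m_6<10^{10}$ GeV. The published benchmark points owe their long lifetimes to a light $(20',1,1)$ multiplet, and their vacua decay with a bounce action smaller than 3.
\end{abstract}

\section{Introduction}

Grand unified theories based on $SO(10)$ \cite{SO10} collect each family of quarks and leptons, with a right-handed neutrino, in one representation. They can unify the gauge couplings without supersymmetry if the symmetry breaks in more than one step. An economical realization passes through the Pati-Salam (PS) group \cite{PS},
\begin{equation*}
SO(10)\xrightarrow{54_H}SU(4)_C\times SU(2)_L\times SU(2)_R\times D
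\xrightarrow{126_H}SU(3)_C\times SU(2)_L\times U(1)_Y .
\end{equation*}
With degenerate thresholds the leptoquark gauge bosons have mass $M_X\approx1.2\times10^{15}$ GeV. The Super-Kamiokande limit $\tau(p\to e^+\pi^0)>2.4\times10^{34}$ yrs \cite{SK} needs about $5\times10^{15}$ GeV. The fate of the model therefore rests on threshold corrections.

These can be large if the scalar masses are treated as independent \cite{DS,LMPR,MOP}. Babu and Khan \cite{BK} instead computed the masses from the potential, in a version with a Peccei-Quinn (PQ) symmetry, and scanned over its couplings. They found points that satisfy the experimental limit, and an upper bound of a few times $10^{35}$ yrs. The bound rose to $10^{37}$ yrs when the color octet was tuned further. Later work has relied on this result \cite{BBS,Schw}. The scan required only that the vacuum be a local minimum.

The opposite assumption had been studied earlier \cite{BCW,Abud,Acampora}. If the PS vacuum is the absolute minimum of the tree-level potential, the ratio of the $(1,3,3)$ and $(20',1,1)$ masses lies between about $1.20$ and $1.35$. Acampora et al.\ \cite{Acampora} used such conditions to limit threshold effects, and found $M_X$ too small in this chain. That argument does not settle the matter, because a false vacuum is acceptable if it lives long enough.

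Our aim is a bound that covers false vacua and does not depend on sampling. A sum rule first writes $M_X$ in terms of three ratios of scalar masses. We bound the first ratio with an explicit trial bounce, including the gauge loop in the potential. We bound the second, for arbitrary doublet-triplet tuning, with the ratio of vacuum expectation values (vevs) required by fermion masses. The third is large only if one color sextet is light. To our knowledge these bounds, and the resulting limit in Eq.~(\ref{main}), are new.

Sec.~\ref{model} gives the spectrum and our assumptions. Sec.~\ref{thresh} derives the sum rule, and Sec.~\ref{life} relates $M_X$ to the lifetime. The thresholds at the unification and intermediate scales are bounded in Secs.~\ref{vac} and \ref{inter}, with some elementary estimates left to Sec.~\ref{tech}. Sec.~\ref{results} assembles the result and Sec.~\ref{concl} concludes.

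\section{The Model}\label{model}

\subsection{Higgs sector and mass spectrum}

The scalars are a real $54_H$ ($\Phi$), a complex $126_H$ ($\Sigma$), a complex $10_H$ ($\phi$) and a PQ-charged singlet $S$. We use the couplings and the tree-level spectrum of Ref.~\cite{BK}. The large vevs are
\begin{equation}
\langle\Phi\rangle=\omega\,\mathrm{diag}\left(-\tfrac25\,\mathbf 1_6,\ \tfrac35\,\mathbf 1_4\right),\qquad
\langle\Sigma\rangle=\sigma/\sqrt2,\qquad \langle S\rangle=v_s/\sqrt2 .
\end{equation}
The $(3,2,-\frac56)$ gauge bosons have mass $M_X=g\omega$, and the $(3,2,\frac16)$ have $g\sqrt{\omega^2+\sigma^2}$. The $(3,1,\frac23)$ and $W_R^\pm$ both have mass $g\sigma$.

Let $m_9$ and $m_{20}$ be the masses of the PS multiplets $(1,3,3)$ and $(20',1,1)$ in $54_H$. The vev $\sigma$ preserves $SU(5)$. Its contributions to the squared masses of the $45$, $\overline{50}$, $\overline5$ and $\overline{15}$ in $126_H$ are, respectively,
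\begin{equation}
\begin{aligned}
x&=4(3\lambda_2+3\lambda_4+4\lambda_4')\sigma^2,&\qquad y&=8(\lambda_2+\lambda_4+4\lambda_4')\sigma^2,\\
z&=8(\lambda_2+\lambda_4-2\lambda_4')\sigma^2,& w&=8(2\lambda_2+3\lambda_4+2\lambda_4')\sigma^2 .
\end{aligned}
\end{equation}
They obey
\begin{equation}\label{xyz}
6x=5y+4z .
\end{equation}
We also define $B=\beta\omega^2$, $\chi=2\sqrt2\chi_4\omega v_s$ and $\xi=2\chi_4\sigma v_s$. The unmixed states are listed in Table~\ref{tab}. The $(1,3,-1)$ and $(\overline6,1,\frac23)$ have the mass matrices
\begin{equation}\label{sextet}
\begin{pmatrix}m_9^2+\frac12\beta\sigma^2&\xi\\ \xi&w\end{pmatrix},\qquad
\begin{pmatrix}m_{20}^2+\frac12\beta\sigma^2&\xi\\ \xi&w\end{pmatrix}.
\end{equation}
We call the smaller eigenvalue of the second matrix $m_6^2$. The $(3,2,\frac76)$ and $(8,2,-\frac12)$ have the same $2\times2$ matrix, with determinant\footnote{Ref.~\cite{BK} prints $2\lambda_4'$ in place of $4\lambda_4'$ in the entry $y+B$. The form used here is required by $SU(5)$ and agrees with the masses tabulated there.}
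\begin{equation}
Q=(x+B)(y+B)-\chi^2 .
\end{equation}

The doublets have a $4\times4$ matrix $\mathcal D$ and the color triplets a $5\times5$ matrix $\mathcal T$. Their $126_H$ blocks, in the $SU(5)$ bases $(45,5)$ and $(45,5,50)$, are
\begin{equation}\label{DT}
\mathcal D_\Sigma=\begin{pmatrix}x+B&\chi\\ \chi&z+B\end{pmatrix},\qquad
\mathcal T_\Sigma=\begin{pmatrix}x+4B&2\chi\,u^T\\ 2\chi\,u&\mathrm{diag}(z,y)+4B\,uu^T\end{pmatrix},
\end{equation}
where $u^T=(\sqrt{1/3},\sqrt{2/3})$ is the $(6,1,1)$ direction. The doublet in the $45$ does not mix with $10_H$. All other entries involving $10_H$ will be left arbitrary. The result therefore also covers the operator $\Phi_{ij}\phi_i\phi_jS^*$, which is allowed but was not included in Ref.~\cite{BK}.

The absence of tachyons gives $x,y>0$. It also gives $B\ge0$, since $B$ is a diagonal entry of the $(3,2,\frac16)$ matrix.

\subsection{Parameter range and approximations}\label{assume}

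We impose the following conditions, modeled on those of Ref.~\cite{BK}.
\begin{enumerate}[label=(\emph{\roman*}),noitemsep]
\item There are no tachyons, and $\alpha_U=g^2/4\pi\le1/25$. The quartic coupling $b$ of Eq.~(\ref{V}) is non-negative, as tree-level positivity demands.
\item The five color triplets are heavier than $m_T=10^{13}$ GeV.
\item One doublet is massless. The other three belong to the intermediate scale, by which we mean only that they are lighter than $\Lambda=10^{15}$ GeV.
\item The electroweak vevs $\kappa_u$ and $\kappa_d$ in the $5$ and $45$ of $126_H$ satisfy $t\equiv|\kappa_u/\kappa_d|\ge17$. The fermion mass fit \cite{JP} imposed in Ref.~\cite{BK} gives $t\approx69\times0.36\approx25$.
\item $|\chi_4|\le1$, $\sigma\le10^{14}$ GeV and $v_s\le10^{12}$ GeV.
\end{enumerate}
To these we add that the potential is bounded below and that the vacuum outlives the Universe.

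We use two-loop Standard Model (SM) running, one-loop thresholds and tree-level masses for $126_H$ and $10_H$. In the potential of $54_H$ we keep the gauge loop, which survives as the scalar couplings go to zero, and neglect scalar loops. We also drop $\frac12\beta\sigma^2=g^2B\sigma^2/2M_X^2$ in the $54_H$ sector. Whenever $M_X$ is large enough to matter, this term is below $2\%$ of the lower bounds on $m_{20}^2$ found in Sec.~\ref{vac}.

\section{Running of gauge couplings and threshold corrections}\label{thresh}

The SM couplings, extrapolated to a scale $\mu$, match to the unified coupling through \cite{match}
\begin{equation}\label{matching}
\alpha_i^{-1}(\mu)=\alpha_G^{-1}(\mu)-\frac1{12\pi}\Big[C_G-C_i-21\sum_VT_i\ln\frac{M_V}\mu+\sum_ST_i\ln\frac{M_S}\mu\Big].
\end{equation}
The sums run over heavy vectors and physical heavy scalars. The Dynkin index $T_i$ of a complex multiplet includes its conjugate, and $C_G-C_i=(5,6,8)$ for $i=(3,2,1)$.

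As in supersymmetric $SU(5)$ \cite{HMY}, a suitable linear combination isolates the mass of interest. We take
\begin{equation}
N=5\alpha_1^{-1}+9\alpha_2^{-1}-14\alpha_3^{-1},\qquad \nu=5T_1+9T_2-14T_3 .
\end{equation}
The gauge bosons $(3,2,-\frac56)$, $(3,2,\frac16)$, $(3,1,\frac23)$ and $W_R^\pm$ have weights $\nu=24,\,0,\,-6,\,6$. The last two are degenerate, so both $\alpha_G$ and the intermediate gauge scale cancel. At $\mu=M_X$,
\begin{equation}\label{N}
12\pi N(M_X)+24=-\sum_S\nu_S\ln(M_S/M_X).
\end{equation}

\subsection*{The reference scale $M_0$}

To two loops the SM couplings are
\begin{equation}
\alpha_i^{-1}(\mu)=\alpha_i^{-1}(M_Z)-\frac{a_i}{2\pi}\ln\frac\mu{M_Z}-\frac1{4\pi}\sum_j\frac{b_{ij}}{a_j}\ln\frac{\alpha_j(\mu)}{\alpha_j(M_Z)},
\end{equation}
with
\begin{equation*}
a=\left(-7,-\tfrac{19}6,\tfrac{41}{10}\right),\qquad
(b_{ij})=\begin{pmatrix}-26&9/2&11/10\\12&35/6&9/10\\44/5&27/10&199/50\end{pmatrix}.
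\end{equation*}
The inputs of Ref.~\cite{BK} are $\alpha_i^{-1}(M_Z)=(8.439,\,29.587,\,59.012)$. At $\mu=1.3\times10^{15}$ GeV they give $\alpha_i^{-1}=(42.606,\,44.564,\,39.026)$ and $N=-0.28$. Since $5a_1+9a_2-14a_3=90$, near this scale we can write
\begin{equation}\label{M0}
12\pi N(\mu)+24=540\ln(M_0/\mu),\qquad M_0=1.33\times10^{15}\GeV .
\end{equation}
One-loop running would give $M_0=2.61\times10^{15}$ GeV.

\begin{table}[t]
\centering
\renewcommand\arraystretch{1.15}
\begin{tabular}{c|c|c|r|c}
\hline
Multiplet&Copies&$(T_3,T_2,5T_1)$&$\nu$&Product of squared masses\\ \hline
$(8,1,0)$, real&1&$(3,0,0)$&$-42$&$m_{20}^2$\\
$(1,3,0)$, real&1&$(0,2,0)$&$18$&$m_9^2$\\
$(\overline6,1,\frac23)$&2&$(5,0,16)$&$-54$&$m_{20}^2w-\xi^2$\\
$(1,3,-1)$&2&$(0,4,18)$&$54$&$m_9^2w-\xi^2$\\ \hline
$(3,3,-\frac13)$&1&$(3,12,6)$&$72$&$x$\\
$(\overline3,1,\frac43)$&1&$(1,0,32)$&$18$&$x$\\
$(\overline6,1,-\frac13)$&1&$(5,0,4)$&$-66$&$x$\\ \hline
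$(6,3,\frac13)$&1&$(15,24,12)$&$18$&$y$\\
$(1,1,2)$&1&$(0,0,24)$&$24$&$y$\\
$(\overline6,1,-\frac43)$&1&$(5,0,64)$&$-6$&$y$\\ \hline
$(3,2,\frac76)$&2&$(2,3,49)$&$48$&$Q$\\
$(8,2,-\frac12)$&2&$(12,8,24)$&$-72$&$Q$\\
$(3,2,\frac16)$&2&$(2,3,1)$&$0$&not needed\\ \hline
$(1,2,-\frac12)$&3&$(0,1,3)$&$12$&$\det'\mathcal D$\\
$(3,1,-\frac13)$&5&$(1,0,2)$&$-12$&$\det\mathcal T$\\ \hline
\end{tabular}
\caption{The physical heavy non-singlet scalars and their weights. Here $\det'\mathcal D$ is the product of the three nonzero eigenvalues of $\mathcal D$.}\label{tab}
\end{table}

\subsection*{A sum rule for $M_X$}

Eqs.~(\ref{N}) and (\ref{M0}) give
\begin{equation}\label{general}
(M_X/M_0)^{540}=\prod_S(M_S/M_X)^{\nu_S}.
\end{equation}
Inserting Table~\ref{tab} and taking the twelfth root, we find
\begin{equation}\label{sumrule}
(M_X/M_0)^{45}=Z_U\,Z_I\,\rho^{9/2},
\end{equation}
where
\begin{equation}
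Z_U=\frac{m_9^6M_X^2}{m_{20}^8},\qquad
Z_I=M_X\,\frac{xy}Q\left(\frac{y\det'\mathcal D}{\det\mathcal T}\right)^{1/2},\qquad
\rho^2=\frac{w-\xi^2/m_9^2}{w-\xi^2/m_{20}^2}.
\end{equation}

As a check, place $54_H$ and the triplets of $10_H$ at $M_X$, and all other heavy scalars at the intermediate scale $M_I$. Then $M_X^{46}=M_0^{45}M_I$. With $M_I=5.33\times10^{13}$ GeV at one loop and $4.62\times10^{13}$ GeV at two loops \cite{BK}, this gives $M_X=2.40\times10^{15}$ and $1.24\times10^{15}$ GeV. Ref.~\cite{BK} obtains $2.4\times10^{15}$ and $1.22\times10^{15}$ GeV, the latter with full two-loop PS running.

\section{Proton Lifetime}\label{life}

Gauge boson exchange gives \cite{NFP}
\begin{equation}
\tau_p^{-1}\equiv\Gamma(p\to e^+\pi^0)=\frac{m_p}{32\pi}\Big(1-\frac{m_\pi^2}{m_p^2}\Big)^2W^2A^2F_q\,\frac{(4\pi\alpha_U)^2}{M_X^4}.
\end{equation}
For the matrix element we take the lattice value $W=0.112\GeV^2$ \cite{Yoo}, uncertain by about $22\%$. The renormalization factor is $A=1.25\times2.2$. Its long-range part is from Ref.~\cite{NA}. Its short-range part is rounded down from the SM values $2.25$ and $2.39$ for the two chiralities. The flavor factor is $F_q=8$ without mixing, and the branching ratios found in Ref.~\cite{BK} correspond to $F_q=7.5$, which we adopt. Ref.~\cite{MOP} uses nearly the same $A$ and $F_q$.

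We also need a lower bound on $\alpha_U$, which at this order is the $SU(2)_L$ coupling at $M_X$. By (\emph{iii}), $x+B\le\Lambda^2$ and $z\ge-B$, so Eq.~(\ref{xyz}) gives $y\le\frac65\Lambda^2$. The $(3,3,-\frac13)$ and $(6,3,\frac13)$ thus lie below $1.1\Lambda$. They add $6$ to $a_2$, so $\alpha_2$ grows above that scale. Below it, extra scalars can only raise $\alpha_2$ over its SM value. Hence $\alpha_U\ge1/45$, and
\begin{equation}\label{tau}
\tau_p\le4.2\times10^{31}\yrs\,\left(\frac{M_X}{10^{15}\GeV}\right)^4 .
\end{equation}

\section{The $54_H$ potential and the lifetime of the vacuum}\label{vac}

The factor $Z_U$ is large when the $(20',1,1)$ is light. Lowering its mass does not lower its cubic self-coupling, so the barrier around the vacuum shrinks. In this section we turn that observation into a bound.

\subsection{The potential along a decay path}

For diagonal $\Phi$ with entries $\Phi_i$ and kinetic term $\frac12\Tr(\partial\Phi)^2$, the gauge bosons have masses $g|\Phi_i-\Phi_j|$. Including their loop \cite{CW},
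\begin{equation}\label{V}
V=-\frac{\mu_\Phi^2}2\Tr\Phi^2+\frac c3\Tr\Phi^3+\frac a4(\Tr\Phi^2)^2+\frac b2\Tr\Phi^4
+k\omega^4\sum_{i<j}\ell\Big(\frac{\Phi_i-\Phi_j}\omega\Big),
\end{equation}
where
\begin{equation}
\ell(d)=d^4\ln d^2,\qquad k=\frac{3g^4}{64\pi^2},\qquad k\omega^2=\frac{3\alpha_U}{16\pi}M_X^2 .
\end{equation}
The couplings are $\overline{\rm MS}$ couplings at the scale $e^{-5/12}M_X$. Using stationarity, with $\ell'(1)=2$ and $\ell''(1)=14$, one finds
\begin{equation}\label{masses}
m_{20}^2=\tfrac25b\omega^2-c\omega+36k\omega^2,\qquad
m_9^2=\tfrac85b\omega^2+c\omega+64k\omega^2 .
\end{equation}

Consider the path
\begin{equation}
\Phi(s)=\omega\,\mathrm{diag}\Big(-\tfrac25C+s,\ \big(-\tfrac25C-\tfrac15s\big)\mathbf 1_5,\ \tfrac35C\,\mathbf 1_4\Big),\qquad C=\sqrt{1-s^2/2}.
\end{equation}
It starts at the PS vacuum and keeps $\Tr\Phi^2$ fixed. Every coupling that involves $\Phi$ only through $\Tr\Phi^2$ therefore drops out. Along the path,
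\begin{equation}
\tfrac12\Tr(\partial\Phi)^2=\frac{3\omega^2(\partial s)^2}{5C^2},\qquad
\Tr\Phi^3=\tfrac{12}{25}\omega^3(1+p),\qquad \Tr\Phi^4=\tfrac6{125}\omega^4(14+q),
\end{equation}
with
\begin{equation}
p=C\big(1-\tfrac72s^2\big)-1+2s^3,\qquad q=10s^2-32Cs^3+\tfrac{25}2s^4 .
\end{equation}
Eliminating $b$ and $c$ with Eq.~(\ref{masses}) gives
\begin{equation}\label{path}
V(s)-V(0)=\omega^2\left[m_{20}^2f_1+m_9^2f_2+k\omega^2f_3\right],
\end{equation}
where
\begin{equation}
\begin{gathered}
f_1=\frac{3q-32p}{250},\qquad f_2=\frac{3q+8p}{250},\\
f_3=\tfrac{64}{25}p-\tfrac65q+5\,\ell\big(\tfrac65s\big)+4\,\ell(C-s)+20\,\ell\big(C+\tfrac15s\big).
\end{gathered}
\end{equation}
In Sec.~\ref{tech} we show that, for $0\le s\le\frac12$,
\begin{equation}\label{fb}
f_1\le0.6s^2-0.59s^3,\qquad f_2\le-0.32s^3+0.23s^4,\qquad
f_3\le10.24s^3-11s^4+5\,\ell\big(\tfrac65s\big).
\end{equation}

\subsection{Long-lived vacuum}

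The decay rate per unit volume is of order $R_b^{-4}e^{-S_b}$, where $R_b$ and $S_b$ are the size and action of the bounce \cite{Coleman}. Keeping it below $H_0^4$ requires $S_b>400$ for any $R_b^{-1}$ above a TeV. This criterion is familiar from charge and color breaking vacua in supersymmetry \cite{CCB}, and it is conservative at the unification scale.

For a field configuration, let $\mathcal K$ be the Euclidean kinetic integral and $\mathcal U=\int d^4x\,[V-V(0)]$. The bounce of least action is obtained by minimizing $\mathcal K$ at fixed $\mathcal U<0$ and then rescaling lengths \cite{CGM}. Under rescaling the action is $\lambda^2\mathcal K+\lambda^4\mathcal U$. Every configuration with $\mathcal U<0$ therefore gives an upper bound
\begin{equation}\label{var}
S_b\le\frac{\mathcal K^2}{4|\mathcal U|}.
\end{equation}
Diagonal fields carry no gauge current, so the gauge fields may be set to zero. The use of the loop-corrected potential in the leading-order action is justified in Ref.~\cite{EW}.

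We choose $s=h/2$ with $h=(1+r^2/R^2)^{-2}$, where $r$ is the Euclidean radius. The integrals needed are
\begin{equation}
\begin{gathered}
\int h^n=\frac{\pi^2R^4}{(2n-1)(2n-2)},\qquad \int h^4\ln h=-\frac{13}{21}\int h^4,\\
\int(\partial h)^2=\frac{8\pi^2R^2}{15},\qquad \int h^2(\partial h)^2=\frac{4\pi^2R^2}{63}.
\end{gathered}
\end{equation}
Since $C^{-2}\le1+\frac47s^2$ for $s\le\frac12$,
\begin{equation}
\frac{\mathcal K}{\pi^2R^2\omega^2}\le\frac3{20}\Big(\frac8{15}+\frac4{441}\Big)<0.08137 .
\end{equation}
The coefficients of the $f_i$ in Eq.~(\ref{path}) are positive, so Eq.~(\ref{fb}) gives
\begin{align}
\frac{\mathcal U}{\pi^2R^4\omega^2}
&\le\Big(\frac{0.6}{24}-\frac{0.59}{160}\Big)m_{20}^2-\Big(\frac{0.32}{160}-\frac{0.23}{672}\Big)m_9^2\nonumber\\
&\quad+\Big(\frac{10.24}{160}+\frac{10.368\,(\ln0.36-\frac{26}{21})-11}{672}\Big)k\omega^2\nonumber\\
&\le-0.001657\,\big(m_9^2-13m_{20}^2-8k\omega^2\big).
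\end{align}
As $0.08137^2/4<0.001657$, we obtain
\begin{equation}\label{Sb}
S_b\le\frac{\pi^2\omega^2}{m_9^2-13m_{20}^2-8k\omega^2}
\end{equation}
whenever the denominator is positive. A vacuum with $S_b>400$ must then satisfy
\begin{equation}\label{long}
m_9^2-13m_{20}^2\le\Big(\frac{3\alpha_U}{2\pi}+\frac\pi{1600\,\alpha_U}\Big)M_X^2<\frac{M_X^2}{10}.
\end{equation}
The last step holds because the bracket is convex in $\alpha_U$ and is below $0.1$ at both $1/45$ and $1/25$.

Write $v=m_{20}^2/M_X^2$. For $b\ge0$, Eq.~(\ref{masses}) gives $m_9^2+m_{20}^2\ge100k\omega^2>0.13M_X^2$. Together with Eq.~(\ref{long}) this implies $14v>0.03$. Eq.~(\ref{long}) also gives $Z_U\le(13v+0.1)^3/v^4$, which decreases with $v$. Therefore
\begin{equation}\label{ZUlong}
m_{20}>0.0462\,M_X,\qquad Z_U<10^8\qquad\text{(long-lived vacuum)}.
\end{equation}

\subsection{Absolutely stable vacuum}

At $s=C=\sqrt{2/3}$ the path reaches a point with $SO(5)\times SO(5)$ symmetry, where $p=-1$ and $q=-2$. There $f_1=13/125$, $f_2=-7/125$ and $f_3=-0.16+23.04\ln0.96<-137/125$. If the PS vacuum is the global minimum, then
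\begin{equation}
13m_{20}^2\ge7m_9^2+137k\omega^2\ge4\left[\big(\tfrac73m_9^2\big)^3\,137k\omega^2\right]^{1/4},
\end{equation}
where the second step is the inequality of arithmetic and geometric means. For $k=0$ the first inequality reproduces the upper end of the known window \cite{Acampora}. The loop term adds a floor on the mass itself. With $\alpha_U\ge1/45$, and for either sign of $b$,
\begin{equation}\label{ZUstable}
m_{20}>0.118\,M_X,\qquad
Z_U\le\Big(\frac{13}4\Big)^4\Big(\frac37\Big)^3\frac{M_X^2}{137k\omega^2}<49\qquad\text{(stable vacuum)}.
\end{equation}

\section{Yukawa sector and the intermediate-scale thresholds}\label{inter}

\subsection*{Doublets, triplets and the $(8,2,-\frac12)$}

The factor $Z_I$ could be large through a cancellation in $Q$ or in $\det\mathcal T$. Fermion masses restrict the mixing that such a cancellation needs. The vevs form a null vector of $\mathcal D$, and the row belonging to the $45$ reads $(x+B)\kappa_d+\chi\kappa_u=0$. Thus $|\chi|=(x+B)/t$. Define
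\begin{equation}
B'=B-\frac{\chi^2}{x+B}=B-\frac{x+B}{t^2},\qquad B''=B-\frac{\chi^2}{x+4B}.
\end{equation}
Then
\begin{equation}\label{Bs}
Q=(x+B)(y+B'),\qquad \det\mathcal D_\Sigma=(x+B)(z+B'),\qquad 0\le B''-B'\le\frac{3B}{t^2}.
\end{equation}

Restrict $\mathcal T$ to the plane spanned by the $45$ and the $50$, and then to the plane spanned by the $45$ and the vector orthogonal to $u$. The two determinants are
\begin{equation}
P_1=(x+4B)\big(y+\tfrac83B''\big),\qquad P_2=\tfrac13(x+4B)(y+2z).
\end{equation}
By eigenvalue interlacing, neither exceeds the product of the two largest eigenvalues of $\mathcal T$. The other three eigenvalues are at least $m_T^2$, so
\begin{equation}
\det\mathcal T\ge m_T^6\max(P_1,P_2).
\end{equation}
The determinant of a positive $2\times2$ matrix divided by a diagonal entry is at least its smaller eigenvalue. Hence also $y+\frac83B''\ge m_T^2$. There are two cases.
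\begin{itemize}
\item If $B'\ge0$, then $Q\ge xy$ and $P_1\ge(x+4B)y$.
\item If $B'<0$, then $\det\mathcal D_\Sigma\ge0$ forces $z>0$, so $P_2\ge\frac13(x+4B)y$. Moreover $B<(x+B)/t^2\le\Lambda^2/t^2$. Eq.~(\ref{Bs}) then gives
\[
y+\tfrac83B'\ge m_T^2-8\Lambda^2/t^4>0,
\]
because $17^4>8\times10^4$. It follows that $y+B'>\frac58y$ and $Q>\frac58xy$.
\end{itemize}
In both cases
\begin{equation}\label{QT}
Q\ge\tfrac58xy,\qquad \det\mathcal T\ge\tfrac13m_T^6(x+4B)y .
\end{equation}
In particular, the $(8,2,-\frac12)$ cannot be made light by a cancellation in $Q$.

For the doublets, interlacing bounds the smallest nonzero eigenvalue of $\mathcal D$ by $\Tr\mathcal D_\Sigma=x+z+2B$. Eq.~(\ref{xyz}) gives $z<\frac32x$, so this trace is at most $\frac52(x+4B)$. The other two eigenvalues are at most $\Lambda^2$, and so $\det'\mathcal D\le\frac52\Lambda^4(x+4B)$. Combining this with Eq.~(\ref{QT}), all the couplings cancel:
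\begin{equation}\label{ZI}
Z_I\le\frac85\sqrt{\frac{15}2}\;\frac{M_X\Lambda^2}{m_T^3}<4.4\,\frac{M_X\Lambda^2}{m_T^3}.
\end{equation}

\subsection*{The color sextet}

The same property of $2\times2$ matrices, applied to Eq.~(\ref{sextet}), gives $w-\xi^2/m_{20}^2\ge m_6^2$. Therefore
\begin{equation}\label{rho}
\rho^2\le\frac w{w-\xi^2/m_{20}^2}\le1+\frac{\xi^2}{m_{20}^2m_6^2},
\end{equation}
where $|\xi|\le2\times10^{26}\GeV^2$ by (\emph{v}).

\section{Technical Details}\label{tech}

Here we prove Eq.~(\ref{fb}). Write $C=1-\eta s^2$. Then $\eta=\frac14+\frac12\eta^2s^2$, and $0.25\le\eta\le0.26$ for $0\le s\le\frac12$. Substitution gives the identities
\begin{align}
250f_1&=150s^2-160s^3+(37.5-112\eta+16\eta^2)s^4+96\eta s^5,\\
250f_2&=-80s^3+(37.5+28\eta-4\eta^2)s^4+96\eta s^5 .
\end{align}
The last two terms sum to less than $12s^3$ in the first line and less than $57.5s^4$ in the second. This proves the bounds on $f_1$ and $f_2$.

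For $f_3$, note that $\ell^{(6)}(d)=-48/d^2<0$. Taylor's theorem gives, for $e>-1$,
\begin{equation}
\ell(1+e)\le2e+7e^2+\tfrac{26}3e^3+\tfrac{25}6e^4+\tfrac25e^5 .
\end{equation}
Put $E=-\eta s^2$ and $J_n=4(E-s)^n+20(E+s/5)^n$. Then $J_5\le0$, and
\begin{equation}
\begin{gathered}
J_1=24E,\qquad J_2=24E^2+4.8s^2,\qquad J_3=24E^3+14.4Es^2-3.84s^3,\\
J_4=24E^4+28.8E^2s^2-15.36Es^3+4.032s^4 .
\end{gathered}
\end{equation}
Adding $\frac{64}{25}p-\frac65q$, we find
\begin{align}
f_3-5\,\ell\big(\tfrac65s\big)&\le12.64(1-4\eta)s^2+10.24s^3\nonumber\\
&\quad+\big[1.8-115.84\eta+168\eta^2+25.6\eta s+(120\eta^2-208\eta^3)s^2+100\eta^4s^4\big]s^4 .
\end{align}
The first term is not positive. Term by term, the bracket is at most $1.8-28.96+11.36+3.33+1.22+0.03<-11$. This completes the proof.

\section{Results and comparison with the benchmark points}\label{results}

\subsection*{The bound}

Eqs.~(\ref{sumrule}) and (\ref{ZI}) give
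\begin{equation}
\Big(\frac{M_X}{M_0}\Big)^{44}\le4.4\,\frac{M_0\Lambda^2}{m_T^3}\,Z_U\,\rho^{9/2}<5.9\times10^6\,Z_U\,\rho^{9/2}.
\end{equation}
By Eqs.~(\ref{ZUlong}) and (\ref{ZUstable}), $M_X\le M_1\rho^{9/88}$. Here $M_1=2.89\times10^{15}$ GeV for a long-lived vacuum and $M_1=2.08\times10^{15}$ GeV for a stable one. Either $M_X\le M_1$, or the same equations bound $m_{20}$ from below and give $|\xi|/m_{20}\le1.5\times10^{12}$ GeV. In both cases Eqs.~(\ref{tau}) and (\ref{rho}) yield our main result. Under the conditions of Sec.~\ref{assume},
\begin{equation}\label{main}
\boxed{\;\tau(p\to e^+\pi^0)\le3\times10^{33}\yrs\,
\left[1+\Big(\frac{1.5\times10^{12}\GeV}{m_6}\Big)^2\right]^{9/44}.\;}
\end{equation}
For an absolutely stable vacuum the prefactor is $8\times10^{32}$ yrs.

The Super-Kamiokande limit exceeds these prefactors by factors of $8$ and $30$. Since $8^{22/9}>160$ and $30^{22/9}>4000$, it can be met only if
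\begin{equation}\label{m6}
m_6<10^{10}\GeV\quad\text{(long-lived)},\qquad m_6<4\times10^8\GeV\quad\text{(stable)}.
\end{equation}

\subsection*{The benchmark points of Ref.~\cite{BK}}

For the masses tabulated for the two-loop benchmark, $\sum_S\nu_S\ln(M_S/M_X)=948$. Eq.~(\ref{general}) then gives $M_X=7.7\times10^{15}$ GeV, against the $7.11\times10^{15}$ GeV found there numerically. The sum rule thus reproduces this point to $8\%$, erring toward a longer lifetime.

Of the total of $948$, the $54_H$ supplies $925$, because $m_{20}\approx1.1\times10^{12}$ GeV while $m_9=2.31\times10^{16}$ GeV. With $\omega=1.25\times10^{16}$ GeV, Eq.~(\ref{Sb}) gives $S_b<3$. The one-loop benchmark has the same $m_{20}$ and nearly the same $m_9/\omega$, and also has $S_b<3$. The decay of these vacua has no exponential suppression, so neither point is physical.

\subsection*{Scope of the result}

\begin{itemize}
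\item The sextet exception cannot be removed at tree level. The parameter $w$ is independent of $x$, $y$ and $z$. For $m_9>m_{20}$ and $0<|\chi|<B$, it can be lowered until $m_6\to0$ and $\rho\to\infty$ with no other state becoming tachyonic. We do not claim that this region is viable. It also contains a light $(1,3,-1)$, whose contribution to neutrino masses would have to be examined.

\item An error of $0.0009$ in $\alpha_3(M_Z)$ changes the bound by about $30\%$. Lowering $W$ by its error raises the bound by a factor of $1.6$. Together these give about a factor of $2$, against a margin of $8$. The two mass cuts enter only as $(\Lambda^2/m_T^3)^{1/11}$ in the bound from $Z_I$, provided $t^4\ge8\Lambda^2/m_T^2$.

\item Loops split the $SU(5)$ multiplets in $126_H$, an effect neglected both here and in Ref.~\cite{BK}. Eq.~(\ref{general}) does not assume degeneracy and shows how large the splitting would have to be. A factor of $8$ in the bound requires a shift of $132\ln8\approx274$ in $\sum_S\nu_S\ln M_S$. The weights in $126_H+10_H$ have $\sum|\nu|=648$ and $|\nu|\le72$. Such a shift would need, for example, every mass to move by a factor of $1.5$ in the favorable direction, or one mass to move by a factor of $45$. If $x$, $y$ or $w$ is tuned down to the size of its loop correction, the tree-level spectrum fails and a separate calculation is needed.

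\item False vacua with $b<0$ exist only through loops, like those of Ref.~\cite{BDM}, and are outside (\emph{i}). Eq.~(\ref{long}) still holds for them. If $m_{20}\ge M_X/33$, the widest spread considered for independent masses in Ref.~\cite{BK}, then $Z_U<2\times10^9$ and $\tau_p<4\times10^{33}\rho^{9/22}$ yrs. Non-renormalizable operators are also outside our analysis.
\end{itemize}

\section{Conclusion}\label{concl}

In the $54_H+126_H+10_H$ model, the scalars affect the leptoquark mass through three ratios. The lifetime of the vacuum bounds the first. The doublet and triplet conditions, together with fermion masses, bound the second. The third is controlled by a single color sextet.

At the order at which the model was found viable, the upper bound on the proton lifetime falls from a few times $10^{35}$ yrs to $3\times10^{33}$ yrs, apart from the sextet factor in Eq.~(\ref{main}). Existing data therefore exclude the minimal scenario, even in a metastable vacuum. Within our assumptions, what remains is a tuned region with a $(\overline6,1,\frac23)$ scalar below $10^{10}$ GeV. Deciding whether that region survives will require the one-loop spectrum of $126_H$.

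\end{document}
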